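\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}
\newcommand{\un}{\mathbf{e}}

\begin{document}

\title{New infinite families of strong external difference families\\ in nonabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strong external difference families (SEDFs) give rise to optimal strong algebraic manipulation detection codes. Only two infinite families of nontrivial parameters $(v,m,k,\la)$ have been known to occur: one has $\la=1$, and the other is of Paley type. We construct infinitely many further infinite families. They have parameters $(15y^2+1,2,15Ly,15L^2)$ and lie in nilpotent groups of class two, and their densities $k/v$ approach every real number in $[0,\frac16]$. We also show that a nontrivial SEDF in an arbitrary finite group satisfies the Fisher-type inequality $m\le k$ and cannot have $m=3$, and that for each $\la$ there are only finitely many with $m>2$.
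\end{abstract}

\section{Introduction}
\label{sec-intro}

Let $G$ be a group of order $v$, not necessarily abelian, with identity~$1$. We identify a subset $D$ of $G$ with the sum of its elements in $\Z[G]$, and write $D^{(-1)}$ for the sum of their inverses. A collection of $m\ge2$ pairwise disjoint $k$-subsets $D_1,\dots,D_m$ of $G$ is a $(v,m,k,\la)$-\emph{strong external difference family} (SEDF) if
\begin{equation}\label{eqn-def}
D_j\sum_{i\ne j}D_i^{(-1)}=\la(G-1)\quad\mbox{for each $j$}.
\end{equation}
Comparing the number of terms on each side gives
\begin{equation}\label{eqn-counting}
k^2(m-1)=\la(v-1).
\end{equation}
The SEDF is \emph{trivial} if $k=1$, and we call $k/v$ its \emph{density}.

Paterson and Stinson \cite{PS} defined SEDFs in order to describe optimal strong algebraic manipulation detection codes, a cryptographic primitive due to Cramer et al.~\cite{CDF}. The basic question is which parameters occur. Many nonexistence results have been proved for abelian groups \cite{BJ,BJWZ,HP,JL,LLP,MS}, but constructions are scarce. The following proposition collects those we know of.

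\begin{proposition}\label{prop-known}
Nontrivial SEDFs exist with the following parameters.
\begin{enumerate}[(1)]
\item $(k^2+1,2,k,1)$, in cyclic groups {\rm\cite{PS}} and, for odd $k$, in dihedral groups {\rm\cite{HJN,KPS}}.
\item $(v,2,\frac{v-1}2,\frac{v-1}4)$, in each group containing a Paley-type partial difference set {\rm\cite{DHM,HP}}.
\item Certain $(p,2,k,\la)$, obtained from cyclotomic classes of order $4$, $6$ or $8$ for primes $p$ of special forms {\rm\cite{BJWZ,LM,WYFF}}.
\item $(243,11,22,20)$, in $\Z_3^5$ {\rm\cite{JL,WYFF}}.
\end{enumerate}
\end{proposition}

The constructions in (3) are not known to give infinitely many examples. To our knowledge, the only proven infinite families of parameters are therefore (1) and (2), whose densities tend to $0$ and to~$\frac12$.

Jedwab and Li \cite{JL} asked whether nonabelian groups contain nontrivial SEDFs. The dihedral examples in (1) show that they do, but have the same parameters as the cyclic examples. The transfer methods of \cite{HMW} likewise preserve parameters. An SEDF with $m=2$ is equivalent to a $\la$-fold near-factorization with factors of equal size, and Kreher, Li and Stinson \cite{KLS} have proposed searching nonabelian groups for $\la$-fold near-factorizations with $\la>1$. Our main result shows that nonabelian groups supply a large range of new parameters.

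Call a pair $(n,y)$ of positive integers \emph{admissible} if
\begin{equation}\label{eqn-adm}
2^n \mid 15y^2+1 \quad\mbox{and}\quad \frac{11}{32}\le\frac{y}{2^n}\le\frac{25}{64}.
\end{equation}
There are infinitely many admissible pairs (Lemma~\ref{lem-adm}). A rational number is \emph{dyadic} if its denominator is a power of~$2$.

\begin{theorem}\label{thm-main}
Let $\eta$ be a dyadic rational with $0<\eta\le\frac1{15}$. Let $(n,y)$ be admissible, with $n$ sufficiently large in terms of $\eta$, and put $L=2^n\eta$. Then there is a
\[
(15y^2+1,\;2,\;15Ly,\;15L^2)\mbox{-SEDF}
\]
in a group $E\times C$, where $E$ has order $2^n$ and nilpotency class two, and $C$ is cyclic.
\end{theorem}

\begin{corollary}\label{cor-dense}
For each real $\delta\in[0,\frac16]$ there is a sequence of $(v,2,k,\la)$-SEDFs with $\la>1$ for which $v\to\infty$ and $k/v\to\delta$.
\end{corollary}

For $m>2$ we obtain necessary conditions instead. The character-theoretic arguments used for abelian groups do not apply directly here.

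\begin{theorem}\label{thm-m>2}
Suppose there is a nontrivial $(v,m,k,\la)$-SEDF in a finite group. Then $m\le k$. If $m>2$, then also $m\ge4$ and $k<\frac43\la^2$. In particular, for each $\la$ there are only finitely many nontrivial SEDFs with $m>2$, up to isomorphism.
\end{theorem}

In Section~\ref{sec-rep} we define the group and express the SEDF condition in terms of its representations. In Section~\ref{sec-blocks} we prepare the components of the construction, and in Section~\ref{sec-construction} we assemble them to prove Theorem~\ref{thm-main} and Corollary~\ref{cor-dense}. In Section~\ref{sec-m>2}, which is independent of the others, we prove Theorem~\ref{thm-m>2}.

\section{A representation-theoretic approach}
\label{sec-rep}

For an elementary abelian $2$-group $X$ we write $\wh X$ for its group of ($\pm1$-valued) characters. The Fourier coefficients of a function $\phi$ on $X$ are defined by $\phi=\sum_{\chi\in\wh X}\wh\phi(\chi)\chi$.

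\subsection{The cyclic factor}

\begin{lemma}\label{lem-adm}
There is an admissible pair $(n,y)$ for infinitely many $n$.
\end{lemma}
\begin{proof}
Since $-15\equiv1\pmod 8$, there is a $2$-adic integer $Y$ with $15Y^2=-1$. Let $y$ be the least positive residue of $Y$ or of $-Y$ modulo $2^{n-1}$. Then $2^n\mid 15y^2+1$, and the inequalities in \eqref{eqn-adm} hold if the $n-1$ binary digits of $y$ begin with $1011$ or $11000$. Apart from the units digit, the digits of $-Y$ are the complements of those of~$Y$. So it is enough to show that one of the words $1011$, $0100$, $11000$, $00111$ occurs infinitely often in the digits of $Y$, written with the more significant digits on the left.

Suppose not. Since $Y$ is irrational, its digits are not eventually periodic and so form infinitely many runs. Far enough to the left, no run has length at least $3$, and every run of length $2$ has a run of length $2$ immediately on its left. The runs therefore eventually have constant length, so the digits are eventually periodic. This is a contradiction.
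\end{proof}

From now on, $(n,y)$ is admissible and $n$ is large. Put $K=(15y^2+1)/2^n$ and let $C=\Z_K$, written additively. From \eqref{eqn-adm} we have
\[
\gcd(3y,K)=1,\qquad 0.51K<3y<5y<K,\qquad K/3<2^n<K .
\]
Define the following subsets of $C$:
\[
I_1=\{1,2,\dots,3y\},\qquad I_2=\{-3yj: 0\le j<5y\},\qquad O=I_1\cap I_2 .
\]
The differences $i+3yj$ run through the integers $1,2,\dots,2^nK-1$. Hence, in the ring $R=\R[T]/(T^K-1)$,
\begin{equation}\label{eqn-cyclic}
\sum_{x\in I_1}T^x\sum_{x\in I_2}T^{-x}=2^n\sum_{x\in C}T^x-1,\qquad\mbox{and in particular}\quad |O|=2^n-1 .
\end{equation}
This is the construction of Proposition~\ref{prop-known}~(1), taken with unequal sizes and reduced modulo~$K$. We need three additive facts.

\begin{lemma}\label{lem-overlap}
For every $c\in C$ we have $|O\cap(c-O)|\ge K/20000$.
\end{lemma}
\begin{proof}
The set $I_1\cap(c-I_1)$ has at least $0.02K$ elements and consists of at most two intervals, so it contains an interval of length at least $K/100$. Similarly $I_2\cap(c-I_2)$ contains a progression of this length with difference $-3y$. The common elements of these two progressions correspond to the points, in a square of side at least $K/100$, of a coset of the lattice
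\[
\{(i,j)\in\Z^2: i+3yj\equiv0 \pmod K\}.
\]
This lattice has determinant $K$. Its vectors satisfy $5i^2+3j^2\equiv0\pmod K$, so each nonzero vector has length at least $\sqrt{K/5}$. A reduced basis therefore has length $O(\sqrt K)$, and the square contains at least $(10^{-4}-o(1))K$ points of each coset.
\end{proof}

A \emph{cube} of size $2^d$ is a subset $x_0+\{0,h_1\}+\dots+\{0,h_d\}$ of $C$ having $2^d$ distinct elements. The next result is the standard cube lemma of Szemer\'edi \cite{Sz}.

\begin{lemma}\label{lem-cube}
Let $d\ge0$ and $\eps>0$ be fixed. If $K$ is large, then each subset $A$ of $C$ with $|A|\ge\eps K$ contains a cube of size $2^d$.
\end{lemma}
\begin{proof}
By averaging, some $h\ne0$ satisfies $|A\cap(A-h)|\ge\eps^2K/2$. At least a third of $A\cap(A-h)$ forms a set $A'$ disjoint from $A'+h$. By induction $A'$ contains a cube $Q$ of size $2^{d-1}$, and then $Q+\{0,h\}$ is the required cube.
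\end{proof}

The following proof uses the expansion of random Cayley graphs, as in Alon and Roichman~\cite{AR}.

\begin{lemma}\label{lem-bundles}
There are partitions $I_1=P_1\cup\dots\cup P_y$ and $I_2=P'_1\cup\dots\cup P'_y$, with $|P_i|=3$ and $|P'_i|=5$, such that $\bigcup_i(P_i+P'_i)$ has $O(\log^2K)$ elements.
\end{lemma}
\begin{proof}
The set $I_1$ is a disjoint union of three translates of $A=\{1,\dots,y\}$, and $I_2$ is a disjoint union of five translates of $A'=\{-3yj:0\le j<y\}$. So it is enough to match $A$ with $A'$ using at most $t=\lceil\log^2K\rceil$ different sums.

Choose $c_1,\dots,c_t\in C$ independently and uniformly. For $S,S'\subseteq C$, let $e(S,S')$ be the number of triples $(x,x',i)$ with $x\in S$, $x'\in S'$ and $x+x'=c_i$. Since $y>K/6$, Hoeffding's inequality shows that with probability tending to $1$ we have $e(\{x\},A)\ge t/12$ and $e(\{x\},A')\ge t/12$ for all $x\in C$, and $|\sum_i\chi(c_i)|\le t/30$ for all nonprincipal characters $\chi$ of $C$. Fix such a choice. Fourier inversion and the Cauchy--Schwarz inequality give
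\begin{equation}\label{eqn-mixing}
\Big|e(S,S')-\frac{t|S||S'|}K\Big|\le\frac t{30}\sqrt{|S||S'|}.
\end{equation}
Suppose there is no perfect matching of $A$ with $A'$ whose sums are among the $c_i$. By Hall's theorem there are nonempty $S\subseteq A$ and $S'\subseteq A'$ with $e(S,S')=0$ and $|S|+|S'|>y$. By symmetry, assume $|S|\le|S'|$. Then \eqref{eqn-mixing} gives $|S|\le K/30$. Since $|A'\sm S'|<|S|$, it also gives the contradiction
\[
t|S|/12\le e(S,A'\sm S')\le t|S|/15 .\qedhere
\]
\end{proof}

\subsection{The $2$-group}

Let $q$ be a power of $4$, to be chosen in terms of $\eta$ alone. Let $\F=\GF(q)$ and $B=\GF(2^n/q^5)$, and fix a surjective additive map $\tau:B\to\F$. Let $H$ be the Heisenberg group on the set $\F^3$, with product
\[
(w,u,p)(w',u',p')=(w+w'+pu',\,u+u',\,p+p').
\]
We write $[w]$ for its central element $(w,0,0)$. Let $E$ be the group of order $2^n$ on the set $H\times\F\times\F\times B$, with product
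\[
(h,u,p,z)(h',u',p',z')=(hh'[pu'],\,u+u',\,p+p',\,z+z').
\]
So $E$ is the direct product of $(B,+)$ with a central product of two copies of $H$. We shall work in $G=E\times C$.

Let $\un_{i,j}$, for $i,j\in\F$, be the $q\times q$ matrix units. For nonprincipal $\psi\in\wh\F$ and for $\ell\in B$, define real orthogonal representations of $H$ and of $E$ by
\begin{align*}
\rho_\psi(w,u,p)&=\sum_{i\in\F}\psi(w+iu)\,\un_{i,i+p},\\
\rho_{\psi,\ell}(h,u,p,z)&=\sum_{i\in\F}\psi\big(iu+\tau(\ell z)\big)\,\un_{i,i+p}\otimes\rho_\psi(h).
\end{align*}
The character of $\rho_{\psi,\ell}$ takes the value $q^2\psi(w+\tau(\ell z))$ at $([w],0,0,z)$ and vanishes elsewhere. For fixed $\psi$, the map $z\mapsto\psi(\tau(\ell z))$ runs through $\wh B$ as $\ell$ runs through $B$. The $\rho_{\psi,\ell}$ are therefore irreducible and pairwise inequivalent. The quotient of $E$ by $\{([w],0,0,0): w\in\F\}$ is elementary abelian and gives $2^n/q$ linear characters. Since $(q-1)|B|q^4+2^n/q=2^n$, we have found all irreducible representations of~$E$.

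For a matrix $U$ over $R$, let $U^*$ be its transpose with $T$ replaced by $T^{-1}$, and call $U$ \emph{unitary} if $UU^*=I$. For a real function $f$ on $E\times C$ and a representation $\rho$ of $E$, put
\[
\rho(f)=\frac1{|E|}\sum_{e\in E,\;x\in C}f(e,x)\,\rho(e)\,T^x .
\]
We use the same notation with $H$ in place of $E$, and apply it componentwise to $\R^2$-valued functions.

\begin{lemma}\label{lem-criterion}
Suppose $f_1,f_2:E\times C\to\{0,1\}$ satisfy
\begin{align}
\rho(f_1)=5\eta\sum_{x\in I_1}T^x,\quad \rho(f_2)=3\eta\sum_{x\in I_2}T^x &\qquad\mbox{for the principal $\rho$},\label{eqn-principal}\\
\rho(f_1)\rho(f_2)^*=-15\eta^2I&\qquad\mbox{for every other irreducible $\rho$}.\label{eqn-nonprincipal}
\end{align}
Then their supports $D_1,D_2$ form a $(15y^2+1,2,15Ly,15L^2)$-SEDF in $G$.
\end{lemma}
\begin{proof}
By \eqref{eqn-principal}, both sets have size $15Ly$. By \eqref{eqn-cyclic}, \eqref{eqn-principal} and \eqref{eqn-nonprincipal}, the elements $D_1D_2^{(-1)}$ and $15L^2(G-1)$ of $R[E]$ have the same image under each irreducible representation of $E$, so they are equal. The coefficient of the identity shows that $D_1$ and $D_2$ are disjoint. Taking inverses gives the other equation in~\eqref{eqn-def}.
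\end{proof}

We shall first solve \eqref{eqn-principal} and \eqref{eqn-nonprincipal} with functions that have disjoint supports but fractional values. As in the difference set constructions of McFarland \cite{McF} and of Davis and Jedwab \cite{DJ}, this is done by distributing the representations of $E$ among the cosets of~$E$. We shall then round the values to $0$ and~$1$. The rounding alters $\rho(f_1)$ and $\rho(f_2)$ only in off-diagonal blocks, whose effects cancel as they do in the identity
\[
\begin{pmatrix}a&t\\0&a'\end{pmatrix}\begin{pmatrix}b&-tb'/a\\0&b'\end{pmatrix}=-15I\qquad\mbox{for $ab=a'b'=-15$}.
\]
This step has no counterpart for representations of degree one.

\section{Building blocks}
\label{sec-blocks}

Define
\[
\Omega=\{(10,0),(6,0),(0,6),(0,10)\},\qquad \Theta=\{\pm(5,-3),\pm(3,-5)\},\qquad \Gamma=\{\pm1,\pm\tfrac35,\pm\tfrac53\}.
\]
Each element of $\Gamma$ has the form $-b'/a$ for some $(a,b),(a',b')\in\Theta$.

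\subsection{Cores}

\begin{lemma}\label{lem-seed}
There are integers $r$ and $s$, and a function $\phi:\Z_2^r\to\Omega$ with mean $(5,3)$, such that $\wh\phi(\chi)\ne0$ for exactly $4^s$ nonprincipal characters $\chi$. Each of these coefficients lies in $2^{-s}\Theta$, and both a multiple of $(5,-3)$ and a multiple of $(3,-5)$ occur.
\end{lemma}
\begin{proof}
Let $\beta$ be the indicator function of $\{a\in\Z_2^4:a_1a_2+a_3a_4=0\}$. It has mean $\frac58$, and its other Fourier coefficients are $\pm\frac18$. Define $\phi_0:\Z_2\times\Z_2^4\times\Z_2^4\to\Omega$ by
\[
\phi_0(0,a,b)=(0,6)+\beta(a)(10,-6),\qquad \phi_0(1,a,b)=(0,10)+\beta(b)(6,-10).
\]
The two halves have means $(\frac{25}4,\frac94)$ and $(\frac{15}4,\frac{15}4)$. So $\phi_0$ has mean $(5,3)$, and has coefficient $\frac14(5,-3)$ at the nonprincipal character $\chi_1$ of the first factor. Its other nonzero coefficients are $\pm\frac18(5,-3)$ and $\pm\frac18(3,-5)$, and both kinds occur.

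We now equalize the sizes. For each nonprincipal $\chi$ with $\wh{\phi_0}(\chi)\ne0$, put $t_\chi=8$ if $\chi=\chi_1$ and $t_\chi=9$ otherwise. Choose a surjective additive map $\pi_\chi:\GF(2^{t_\chi})\to\ker\chi$, introduce variables $a_\chi,b_\chi\in\GF(2^{t_\chi})$, and let
\[
\phi\big(x,(a_\chi,b_\chi)_\chi\big)=\phi_0\Big(x+\sum_\chi\pi_\chi(a_\chi b_\chi)\Big).
\]
For nonprincipal $\xi$, the function $\xi(\pi_\chi(a_\chi b_\chi))$ is constant if $\xi=\chi$, and otherwise has all its Fourier coefficients equal to $\pm2^{-t_\chi}$. The term $\wh{\phi_0}(\xi)\xi$ therefore becomes a sum of characters extending $\xi$, with coefficients $\pm2^{t_\xi-\sum t_\chi}\,\wh{\phi_0}(\xi)$. These lie in $2^{-s}\Theta$, where $s=\sum t_\chi-6$.

Let $t$ be the number of these coefficients. The two components of $\phi$ have disjoint supports, so Parseval's identity gives $0=15-15t/4^s$. Hence $t=4^s$.
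\end{proof}

Fix $r$ and $s$ as in Lemma~\ref{lem-seed}, and assume that $q\ge4^r$. A \emph{base} is a subset of $C$ that is the disjoint union of one cube of size $4^sq^4$ and $q-1-4^s$ cubes of size $q^4$. It has $(q-1)q^4$ elements. A \emph{core} on a base $Q$ is a function $F:H\times Q\to\Omega$, extended by zero to $H\times C$, with the following properties.
\begin{enumerate}
\item[(C1)] For each $h\in H$ and $x\in Q$, the function $w\mapsto F(h[w],x)$ on $\F$ has mean $(5,3)$, and its Fourier support lies in a subgroup of order at most $2^r$.
\item[(C2)] For each nonprincipal $\psi\in\wh\F$ we have $\rho_\psi(F)=q(aU,bU)$ for some $(a,b)\in\Theta$ and some unitary~$U$.
\end{enumerate}

The construction of cores uses products of Hadamard matrices and diagonal monomial matrices, a device familiar from Golay complementary sequences~\cite{Go}.

\begin{lemma}\label{lem-core}
Let $Q$ be a base, let $\psi_0\in\wh\F$ be nonprincipal, and let $c\in C$, $g\in H$ and $(a,b),(a',b')\in\Theta$. Then there are cores $F$ on $Q$ and $F'$ on $c-Q$, and a unitary matrix $U$, such that
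\[
\rho_{\psi_0}(F)=q(aU,bU)\quad\mbox{and}\quad\rho_{\psi_0}(F')=q(a'U',b'U'),\quad\mbox{where } U'=T^c\rho_{\psi_0}(g)\,U^*\rho_{\psi_0}(g).
\]
\end{lemma}
\begin{proof}
We first treat a single cube $Q_0$. Let $\Psi$ be a subgroup of $\wh\F$. Suppose that $|Q_0|=n_1\cdots n_d$, where $n_1=q$ and each $n_j$ is a power of $2$ with $|\Psi|\le n_j\le q$. Write $Q_0$ as a direct sum $Q_1+\dots+Q_d$ with $|Q_j|=n_j$.

For each $j$, choose an additive subgroup $V_j$ of $\F$ of order $n_j$, a projection $\pi_j$ of $\F$ onto $V_j$, and a bijection $h_j:V_j\to Q_j$. Choose also a biadditive map $\beta_j:V_j\times V_j\to\F$ such that $\psi\circ\beta_j$ is nondegenerate for every nonprincipal $\psi\in\Psi$. To obtain $\beta_j$, give $V_j$ a field structure, and follow multiplication by an additive map onto a complement of the annihilator of $\Psi$ in~$\F$. For nonprincipal $\psi\in\Psi$, the matrix
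\[
M_j(\psi)=\sum_{i-i'\in V_j}\psi\big(\beta_j(\pi_ji,\pi_ji')\big)\,T^{h_j(\pi_ji')}\,\un_{i,i'}
\]
satisfies $M_j(\psi)M_j(\psi)^*=n_jI$. So $M(\psi)=M_1(\psi)\cdots M_d(\psi)$ is $\sqrt{|Q_0|}$ times a unitary matrix.

Expand this product as a sum over sequences of indices $i,i_1,\dots,i_d$. The exponent $x\in Q_0$ of $T$ determines each $\pi_ji_j$. Since $V_1=\F$, it determines $i_1$, and then $i_2,\dots,i_d$ in turn. Therefore
\[
M(\psi)=\sum_{x\in Q_0}\sum_{i\in\F}\psi\big(t(x,i)\big)\,\un_{i,l(x)}\,T^x
\]
for some $\F$-valued functions $l$ and $t$ that do not depend on $\psi$. Given $\varphi:\F\to\Omega$ with mean $(5,3)$ and Fourier support in $\Psi$, define a function on $H\times Q_0$ by
\[
F_0\big((w,u,p),x\big)=\varphi\big(w+iu+t(x,i)\big),\quad\mbox{where } i=l(x)+p .
\]
Summing over $w$ and $u$ shows that, for nonprincipal $\psi$,
\begin{equation}\label{eqn-subcore}
\rho_\psi(F_0)=q^{-1}\,\wh\varphi(\psi)\,M(\psi)\quad\mbox{if $\psi\in\Psi$},\qquad \rho_\psi(F_0)=0\quad\mbox{otherwise}.
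\end{equation}

Apply this to the large cube of $Q$, using the factorization $q\cdot q\cdot q\cdot 2^s\sqrt q\cdot2^s\sqrt q$ and a subgroup $\Psi$ of order $2^r$ that contains $\psi_0$. Let $\varphi$ be the function of Lemma~\ref{lem-seed}, pulled back by means of an isomorphism between $\Psi$ and $\wh{\Z_2^r}$. By choosing this isomorphism and translating $\varphi$, we can make $2^s\wh\varphi(\psi_0)$ any element of $\Theta$. These choices do not affect the unitary matrix $U=M(\psi_0)/(2^sq^2)$.

Assign to each of the $q-1-4^s$ nonprincipal $\psi\in\wh\F$ with $\wh\varphi(\psi)=0$ its own small cube of~$Q$. On that cube use the factorization $q\cdot q\cdot q\cdot q$, the subgroup $\langle\psi\rangle$, and the function $(5,3)+(5,-3)\psi$. By \eqref{eqn-subcore}, the functions on the cubes together form a core $F$ on $Q$, and we can arrange that $\rho_{\psi_0}(F)=q(aU,bU)$.

In the same way we obtain a core $F''$ on $Q$ with $\rho_{\psi_0}(F'')=q(a'U,b'U)$. Put $F'(h,x)=F''(gh^{-1}g,c-x)$. Then $\rho_\psi(F')=T^c\rho_\psi(g)\rho_\psi(F'')^*\rho_\psi(g)$ for each nonprincipal $\psi$, so $F'$ is the required core on $c-Q$.
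\end{proof}

\subsection{Simultaneous rounding}

The next lemma rounds two collections of functions at once, so that the changes in their Fourier coefficients have ratios in~$\Gamma$.

\begin{lemma}\label{lem-round}
Let $X$ be an elementary abelian $2$-group, and let $(\phi_i)_{i\in P}$ and $(\phi'_j)_{j\in P'}$ be finite collections of functions on $X$ with dyadic values in $[0,1]$. Put
\[
V=\frac1{|X|}\sum_{i,x}\phi_i(x)\big(1-\phi_i(x)\big),\qquad V'=\frac1{|X|}\sum_{j,x}\phi'_j(x)\big(1-\phi'_j(x)\big),
\]
and suppose that $9V<25V'$ and $9V'<25V$. Then there are an elementary abelian $2$-group $Y$ and functions $\delta_i,\delta'_j$ on $X\times Y$ such that:
\begin{enumerate}[(1)]
\item each $\phi_i+\delta_i$ and each $\phi'_j+\delta'_j$ takes values in $\{0,1\}$;
\item the Fourier coefficients of each $\delta_i$ and each $\delta'_j$ vanish at the characters principal on $Y$;
\item for each nonprincipal $\xi\in\wh Y$ there are $i\in P$ and $j\in P'$ such that, for every $\chi\in\wh X$, we have $\wh{\delta'_j}(\chi,\xi)=\gamma\,\wh{\delta_i}(\chi,\xi)$ for some $\gamma\in\Gamma$, while the coefficients of all the other functions vanish at $(\chi,\xi)$.
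\end{enumerate}
\end{lemma}
\begin{proof}
We change the functions in finitely many rounds, enlarging their domain as we go. At each stage $X$, $V$ and $V'$ refer to the current functions. Call $(i,x)$ a point of the first kind, with value $\phi_i(x)$, and $(j,x)$ a point of the second kind, with value $\phi'_j(x)$. Each point has mass $1/|X|$.

A \emph{round} with steps $(t,t')$, where $t'/t\in\Gamma$, is carried out as follows. Choose disjoint pairs $\{(i,x),(j,x')\}$ consisting of one point of each kind. For each pair, enlarge the domain by a new variable $\eps\in\{\pm1\}$, add $t\eps1_x$ to $\phi_i$, and add $t'\eps1_{x'}$ to $\phi'_j$. The Fourier coefficients of these two increments are supported on the characters $\chi\eps$ with $\chi\in\wh X$, and have ratio $\pm t'/t$ at each of them. Such a character determines the pair, because $\eps$ is the latest variable it involves. Hence (2) and (3) hold after any sequence of rounds.

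If the chosen points of each kind have mass $\mu$, then the round decreases $V$ by $\mu t^2$ and $V'$ by $\mu t'^2$. By first adjoining unused variables, we can make $\mu$ any dyadic number not exceeding the mass of available points of either kind. It remains to reach $V=V'=0$ while keeping all values in $[0,1]$.

We first make $V=V'$. By symmetry assume $V>V'$, and put $V_0=(25V'-9V)/16>0$. Let $t$ be a sufficiently small negative power of~$2$. As long as $V,V'\ge V_0$, the points of each kind with values in $[5t,1-5t]$ have mass at least $V_0$. So we can perform finitely many rounds with steps $(5t,3t)$ whose masses add up to the initial value of $(V-V')/(16t^2)$. After them $V=V'=V_0$.

From now on we use equal steps, which preserve $V=V'$. Suppose all values are multiples of $t=2^{-d}$, where $d\ge1$, and call a point odd or even according to the parity of this multiple. We show that all points can be made even, after which (1) follows by induction on~$d$. Let $\mu$ and $\mu'$ be the masses of the odd points of the two kinds. If $\mu=\mu'$, then one round with steps $(t,t)$ suffices. This covers $d=1$, when $\mu=4V=4V'=\mu'$.

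Otherwise $d\ge2$, and by symmetry $\mu>\mu'$. Then $V\ge\mu t(1-t)$, so $V_1=V-\mu t^2$ is positive. Use a round of mass $\mu'$ on odd points to make all points of the second kind even. Then repeat the following operation. Choose some points of the second kind with values in $(0,1)$, and move them in two successive rounds with steps $(t,t)$, pairing them each time with odd points of the first kind. Afterwards they are even again. Throughout we have $V'=V\ge V_1$, so the available points of the second kind always have mass at least $4V_1$. Finitely many operations therefore use up all odd points of the first kind.
\end{proof}

\section{SEDFs with $m=2$}
\label{sec-construction}

In this section we prove Theorem~\ref{thm-main}. We begin by choosing~$q$. There are only finitely many inputs to Lemma~\ref{lem-round} in which $|X|\le2^{128r}$, $|P|+|P'|\le128$, and all values lie in $\{0,3\eta,5\eta,6\eta,10\eta\}$. Fix an output for each of them, and let $q$ be a power of $4$ such that
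\begin{equation}\label{eqn-q}
q\ge2^{256r}|Y|
\end{equation}
for all these outputs. Then $q$ depends only on~$\eta$. Implied constants below may depend on $\eta$, and $n$ is assumed large enough for each estimate.

\subsection{Slices, bundles and labels}

Let $N=\F\times\F\times B$, and fix a transversal $\mathcal T$ of the center of $H$. For $g\in\mathcal T$, $p\in\F$ and $x\in C$, define the \emph{slice}
\[
\Sigma(g,p,x)=\big\{\big((g[w],u,p,z),x\big):(w,u,z)\in N\big\}.
\]
The slices partition $G$, and we regard a function on a slice as a function on~$N$. Each character of $N$ that is nonprincipal on the first factor can be written uniquely as
\[
\chi_{\psi,i,\ell}(w,u,z)=\psi\big(w+iu+\tau(\ell z)\big).
\]
Let $f$ equal $\chi_{\psi,i,\ell}$ on $\Sigma(g,p,x)$ and vanish elsewhere. Then orthogonality of characters gives
\begin{equation}\label{eqn-slice}
\rho_{\psi,\ell}(f)=q^{-3}\,\un_{i,i+p}\otimes\rho_\psi(g)\,T^x,\qquad\rho(f)=0\mbox{ for every other irreducible $\rho$}.
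\end{equation}

Exactly $q^3-1$ nonprincipal linear characters of $E$ are constant on every slice, and the other nonprincipal ones have mean zero on every slice. To accommodate the former, fix $q^3-1$ elements of $O$ and call them \emph{special}.

Call the pairs $(P_i,P'_i)$ of Lemma~\ref{lem-bundles} \emph{bundles}. Fewer than $2q^3$ bundles contain a special element. Merge each of these with its own set of $15$ bundles containing no special element, by taking unions in each coordinate. Every bundle $(P,P')$ now has $|P|+|P'|\le128$, and the union $\mathcal C$ of the sets $P+P'$ still has $O(\log^2K)$ elements.

A \emph{label} is a tuple
\begin{equation}\label{eqn-label}
\big(\psi,\,g,\,c,\,p,\,j,\,A,\,(\gamma_i)_{i\in A}\big)
\end{equation}
in which $\psi\in\wh\F$ is nonprincipal, $g\in\mathcal T$, $c\in\mathcal C$, $p,j\in\F$, the subset $A$ of $\F$ is disjoint from $A+j$, and each $\gamma_i\in\Gamma$. There are $O(\log^2K)$ labels. A label attached to $\ell\in B$ will specify the off-diagonal changes that the representation $\rho_{\psi,\ell}$ is prepared to absorb. We attach labels before knowing which changes will be needed, using the following lemma. For nonprincipal $\psi\in\wh\F$ and $\sigma\in\wh B$, let $\ell(\psi,\sigma)$ be the element $\ell$ for which $\sigma(z)=\psi(\tau(\ell z))$.

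\begin{lemma}\label{lem-labels}
Let $\eps=10^{-6}/q$. We can attach one label to each of at most $\eps|B|$ elements of $B$ so that the following holds. Let $\Psi$ be a subgroup of $\wh\F$. Let a set of at most $q$ triples $(\xi,\psi',\sigma')\in\Psi\times\wh\F\times\wh B$ be given, in each of which $\xi$ and $\xi\psi'$ are nonprincipal, and let a label be prescribed for each triple. Then there is a homomorphism $\xi\mapsto\sigma_\xi$ from $\Psi$ to $\wh B$ such that, for each triple, $\ell(\xi\psi',\sigma_\xi\sigma')$ carries the prescribed label.
\end{lemma}
\begin{proof}
Identify $\wh B$ with $(B,+)$ using the trace form. Then $\psi\circ\tau$ corresponds to an element $\iota(\psi)$ of $B$, where $\iota$ is an injective homomorphism, and the element associated with a triple is
\[
(\sigma_\xi+\sigma')/\iota(\xi\psi').
\]
Fix a set of triples and choose the homomorphism uniformly at random. Each associated element is uniformly distributed. Two of them coincide with probability at most $1/|B|$. Indeed, they are independent if their characters $\xi$ differ, and otherwise equality holds for at most one value of $\sigma_\xi$. We can therefore greedily find at least $|B|/(2q^2)$ homomorphisms such that all their associated elements are distinct.

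Now label each element of $B$ independently with probability $\eps/2$, using a uniformly random label. For a given prescription, these homomorphisms succeed independently, each with probability at least $(\log K)^{-O(1)}$. So all of them fail with probability at most $\exp(-K/(\log K)^{O(1)})$. There are only $K^{O(1)}$ prescriptions. By Markov's inequality, at most $\eps|B|$ elements are labelled with probability at least $\frac12$, and the lemma follows.
\end{proof}

Fix such a labelling.

\subsection{A solution with fractional values}

We choose $|B|$ pairwise disjoint bases in $O$, none containing a special element. First, for each labelled $\ell$, with label \eqref{eqn-label}, and each $i\in A$, choose a pair of bases of the form $Q$ and $c-Q$. These pairs use at most $\eps|B|q^6\le10^{-6}K$ elements in all. So by Lemma~\ref{lem-overlap} there are, at each stage, at least $K/40000$ elements $x\in O\cap(c-O)$ for which $x$ and $c-x$ are distinct, unused and not special. Keep one element from each such pair $\{x,c-x\}$, and find $Q$ in the resulting set by repeated use of Lemma~\ref{lem-cube}.

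Choose the remaining bases one at a time by Lemma~\ref{lem-cube}. This is possible because the number of unused elements of $O$ never falls below
\[
|O|-|B|(q-1)q^4=2^n/q-1 .
\]
At the end exactly this many elements are left over. Assign to them bijectively the nonprincipal linear characters $\chi_x$ of $E$, so that the special elements receive the characters that are constant on slices.

Next choose $p_\ell\in\F$ for each $\ell\in B$, so that each element of $\F$ is used $|B|/q$ times and
\begin{equation}\label{eqn-pell}
p_\ell=p+j\quad\mbox{whenever $\ell$ has the label \eqref{eqn-label}}.
\end{equation}
This can be done because $\eps<1/q$. For each $p_0\in\F$ there are $|B|$ pairs $(\ell,i)\in B\times\F$ with $p_\ell=p_0$. Match them bijectively with the bases, in such a way that for labelled $\ell$ and $i\in A$ the pairs $(\ell,i)$ and $(\ell,i+j)$ receive the bases $Q$ and $c-Q$ chosen for them.

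Let $F_{\ell,i}$ be a core on the base matched with $(\ell,i)$. For labelled $\ell$ and $i\in A$, take $F_{\ell,i}$ and $F_{\ell,i+j}$ to be the cores $F$ and $F'$ of Lemma~\ref{lem-core}, using the entries $\psi,g,c$ of the label and choosing $-b'/a=\gamma_i$. The other cores are arbitrary.

Define $f=(f_1,f_2)$ at the point $(e,x)$ of $G$, where $e=(h,u,p,z)$, by
\[
f(e,x)=\begin{cases}
\eta\,\big(5\cdot1_{I_1}(x),\;3\cdot1_{I_2}(x)\big)&\mbox{if $x\notin O$},\\[2pt]
\eta\,(5,3)+\eta\,\chi_x(e)\,(5,-3)&\mbox{if $x\in O$ is left over},\\[2pt]
\eta\,F_{\ell,i}\big(h[iu+\tau(\ell z)],\,x\big)&\mbox{if $p_\ell=p$ and $x$ is in the base matched with $(\ell,i)$}.
\end{cases}
\]

\begin{lemma}\label{lem-fractional}
The functions $f_1,f_2$ satisfy \eqref{eqn-principal} and \eqref{eqn-nonprincipal}. Moreover,
\begin{equation}\label{eqn-pivots}
\rho_{\psi,\ell}(f)=\eta\sum_{i\in\F}\un_{i,i+p_\ell}\otimes q^{-1}\rho_\psi(F_{\ell,i}).
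\end{equation}
\end{lemma}
\begin{proof}
If $x$ lies in a base, then by (C1) the function $f(\cdot,x)$ has mean $\eta(5,3)$ on each coset of $\{([w],0,0,0):w\in\F\}$. This gives \eqref{eqn-principal}. It also shows that only the position $x$ contributes to $\chi_x(f)$, so that $\chi_x(f)=\eta(5T^x,-3T^x)$. Hence \eqref{eqn-nonprincipal} holds for the linear characters.

Only positions in bases contribute to $\rho_{\psi,\ell}(f)$. In the contribution of $F_{\ell',i'}$ to block row $i$, substitute $h[i'u+\tau(\ell'z)]$ for $h$. The sum over $u$ and $z$ then becomes $\sum_{u,z}\psi\big((i+i')u+\tau((\ell+\ell')z)\big)$, which vanishes unless $(\ell',i')=(\ell,i)$. This proves \eqref{eqn-pivots}, and \eqref{eqn-nonprincipal} follows from~(C2).
\end{proof}

\subsection{Rounding the solution}

Fix a bundle $(P,P')$ and elements $g\in\mathcal T$ and $p\in\F$. For $x\in P$ let $\phi_x$ be the restriction of $f_1$ to $\Sigma(g,p,x)$, and for $x'\in P'$ let $\phi'_{x'}$ be the restriction of $f_2$ to $\Sigma(g,p,x')$. By (C1), each of these functions has Fourier support in a subgroup of $\wh N$ of order at most~$2^r$. These subgroups generate a subgroup $S$ of order at most $2^{128r}$. So the functions are defined on the quotient $X$ of $N$ that has character group~$S$.

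We check the hypothesis of Lemma~\ref{lem-round}. The mean of $\phi_x$ is $5\eta$ unless $x$ is special, when it is $0$ or $10\eta$. The mean of $\phi'_{x'}$ is $3\eta$ unless $x'$ is special, when it is $0$ or $6\eta$. So the sums of the means of the two collections are equal for an unmerged bundle, and both lie between $15\cdot15\eta$ and $17\cdot15\eta$ for a merged bundle. Every nonzero value lies in $[3\eta,10\eta]$. Since $\eta\le\frac1{15}$, both $V/V'$ and $V'/V$ are therefore at least
\[
\frac{15}{17}\cdot\frac{1-10\eta}{1-3\eta}\ge\frac{25}{68}>\frac9{25}.
\]
Let $Y$, $\delta_x$ and $\delta'_{x'}$ be the output of Lemma~\ref{lem-round} fixed at the start of this section.

Write each $\chi\in S$ as $\chi(w,u,z)=\psi'(w)\pi'(u)\sigma'(z)$. The components $\psi'$ and $\pi'$ together generate a subgroup $S_0$ of $\wh\F$ of order at most $2^{256r}$. By \eqref{eqn-q}, we can identify $\wh Y$ with a subgroup $\Psi$ of $\wh\F$ that meets $S_0$ trivially. For a homomorphism $\xi\mapsto\sigma_\xi$ from $\Psi$ to $\wh B$, to be chosen below, define functions on $N$ by
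\begin{align*}
J_x(w,u,z)&=\sum_{\chi\in S}\;\sum_{1\ne\xi\in\Psi}\wh{\delta_x}(\chi,\xi)\,\chi(w,u,z)\,\xi(w)\,\sigma_\xi(z),\\
J'_{x'}(w,u,z)&=\sum_{\chi\in S}\;\sum_{1\ne\xi\in\Psi}\wh{\delta'_{x'}}(\chi,\xi)\,\chi(w,u,z)\,\xi(w+u)\,\sigma_\xi(z).
\end{align*}
These are the pullbacks of $\delta_x$ and $\delta'_{x'}$ along homomorphisms $N\to X\times Y$ whose first component is the quotient map. Hence $\phi_x+J_x$ and $\phi'_{x'}+J'_{x'}$ take values in $\{0,1\}$.

Group the terms according to the triple $(\xi,\psi',\sigma')$. There are at most $|S||Y|\le q$ triples. For a given triple, let $x\in P$ and $x'\in P'$ be the indices associated with $\xi$ in Lemma~\ref{lem-round}~(3). Put $\psi=\xi\psi'$, which is nonprincipal because $\xi\notin S_0$. Define $j\in\F$ by $\xi(u)=\psi(ju)$. For each $\chi\in S$ with components $\psi'$ and $\sigma'$, define $i\in\F$ by $\pi'(u)=\psi(iu)$, and let $\gamma_i$ be the ratio given by Lemma~\ref{lem-round}~(3) at $(\chi,\xi)$. Let $A$ be the set of these~$i$. Then $A$ is disjoint from $A+j$, again because $\xi\notin S_0$. Prescribe for the triple the label
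\[
\big(\psi,\,g,\,x+x',\,p,\,j,\,A,\,(\gamma_i)_{i\in A}\big),
\]
and choose the homomorphism $\xi\mapsto\sigma_\xi$ by Lemma~\ref{lem-labels}. The terms indexed by $(\chi,\xi)$ in $J_x$ and in $J'_{x'}$ now have the form
\begin{equation}\label{eqn-pair}
t\,\chi_{\psi,i,\ell}\ \mbox{ on }\Sigma(g,p,x)\qquad\mbox{and}\qquad \gamma_i\,t\,\chi_{\psi,i+j,\ell}\ \mbox{ on }\Sigma(g,p,c-x),
\end{equation}
where $t$ is real, $\ell$ carries the label \eqref{eqn-label}, and $i\in A$.

Carry this out for every bundle and all $g$ and $p$. Let $J$ and $J'$ be the functions on $G$ assembled from all the $J_x$ and all the $J'_{x'}$, respectively. The sets $P$ partition $I_1$ and the sets $P'$ partition $I_2$, so $f_1+J$ and $f_2+J'$ take values in $\{0,1\}$ on the whole of~$G$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We show that $f_1+J$ and $f_2+J'$ satisfy the conditions of Lemma~\ref{lem-criterion}. By \eqref{eqn-slice} and \eqref{eqn-pair}, we have $\rho(J)=\rho(J')=0$ unless $\rho=\rho_{\psi,\ell}$ and $\ell$ carries a label \eqref{eqn-label} with first entry~$\psi$. By Lemma~\ref{lem-fractional}, only this case needs attention.

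Put $W=\rho_\psi(g)$. By \eqref{eqn-slice} and \eqref{eqn-pair}, there are elements $t_i\in R$ such that
\[
\rho(J)=\sum_{i\in A}\un_{i,i+p}\otimes t_iW,\qquad \rho(J')=\sum_{i\in A}\un_{i+j,\,i+j+p}\otimes\gamma_i\,T^c\,t_i^*\,W .
\]
Since $A$ is disjoint from $A+j$, we have $\rho(J)\rho(J')^*=0$. By \eqref{eqn-pell} and \eqref{eqn-pivots},
\[
\rho(f_1)=\eta\sum_{i\in\F}\un_{i,\,i+p+j}\otimes a_iU_i,\qquad \rho(f_2)=\eta\sum_{i\in\F}\un_{i,\,i+p+j}\otimes b_iU_i,
\]
where our choice of cores gives $U_{i+j}=T^cWU_i^*W$ and $b_{i+j}=-\gamma_ia_i$ for $i\in A$. Therefore
\begin{align*}
\rho(f_1)\rho(J')^*+\rho(J)\rho(f_2)^*
&=\eta\sum_{i\in A}\un_{i,i+j}\otimes t_i\big(\gamma_ia_i\,T^{-c}\,U_iW^*+b_{i+j}\,WU_{i+j}^*\big)\\
&=\eta\sum_{i\in A}\un_{i,i+j}\otimes t_i\,(\gamma_ia_i+b_{i+j})\,T^{-c}\,U_iW^*=0 .
\end{align*}
It follows that $\rho(f_1+J)\rho(f_2+J')^*=\rho(f_1)\rho(f_2)^*=-15\eta^2I$, as required.
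\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-dense}]
By Lemma~\ref{lem-adm} there is an infinite sequence of admissible pairs along which $y/2^n$ tends to a limit $\theta\in[\frac{11}{32},\frac{25}{64}]$. Along this sequence, the densities of the SEDFs of Theorem~\ref{thm-main} tend to $\eta/\theta$. These limits are dense in $[0,\frac1{15\theta}]$, and $\frac1{15\theta}\ge\frac{64}{375}>\frac16$. A diagonal argument completes the proof.
\end{proof}

\section{SEDFs with $m>2$}
\label{sec-m>2}

In this section $\{D_1,\dots,D_m\}$ is a nontrivial $(v,m,k,\la)$-SEDF in an arbitrary finite group~$G$. We have $v>km$, as in \cite{JL,MS}: if $v=km$, then $k$ is coprime to $v-1$, and \eqref{eqn-counting} forces $k^2\mid\la$ and so $m\ge v$.

The real regular representation of $G$ preserves the $(v-1)$-dimensional space orthogonal to the all-ones vector. Let $A_j$ be the operator by which $D_j$ acts on this space, and put
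\[
A=\sum_jA_j,\qquad M_j=A_jA_j^{\sf T},\qquad M=AA^{\sf T}.
\]
By \eqref{eqn-def} we have $A_jA^{\sf T}=M_j-\la I$, so $A_j$ is invertible and $A=A_j-\la(A_j^{\sf T})^{-1}$. Hence
\begin{equation}\label{eqn-matrix}
M=M_j-2\la I+\la^2M_j^{-1}\quad\mbox{for each $j$},\qquad\mbox{and}\qquad\sum_jM_j=M+m\la I .
\end{equation}
These are matrix versions of the character identities in \cite[Section~2]{JL}. The mean eigenvalues of $M$ and of $M_j$ are, respectively,
\[
\nu=\frac{km(v-km)}{v-1}>0\qquad\mbox{and}\qquad\kappa=\frac{k(v-k)}{v-1}=\la+\frac\nu m .
\]

\begin{lemma}\label{lem-fisher}
We have $m\le k$.
\end{lemma}
\begin{proof}
We estimate $\sum_j\operatorname{tr}(M_j-\kappa I)^2$ in two ways. From \eqref{eqn-matrix} we have $M_j^2=(M+2\la I)M_j-\la^2I$, and therefore
\[
\sum_jM_j^2=M^2+(m+2)\la M+m\la^2I .
\]
Using $\operatorname{tr}M^2\ge(v-1)\nu^2$ and then \eqref{eqn-counting}, we obtain
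\begin{equation}\label{eqn-lower}
\sum_j\operatorname{tr}(M_j-\kappa I)^2\ge(v-1)\,\nu\Big(\frac{m-1}m\,\nu+m\la\Big)=\nu vk(m-1).
\end{equation}

For $g\ne1$, let $c_g$ be the coefficient of $g$ in $D_jD_j^{(-1)}$. The $c_g$ have mean $\mu=k(k-1)/(v-1)=k-\kappa$. By \eqref{eqn-def}, the number $c_g+\la$ counts the elements of $D_j$ in a translate of $\bigcup_iD_i$, so $0\le c_g\le k-\la$. The element $\sum_{g\ne1}(c_g-\mu)g$ annihilates the all-ones vector, and acts as $M_j-\kappa I$ on its orthogonal complement. Therefore
\[
\operatorname{tr}(M_j-\kappa I)^2=v\sum_{g\ne1}(c_g-\mu)^2\le v(v-1)\mu(k-\la-\mu)=\frac{\nu vk(k-1)}m .
\]
Sum over $j$ and compare with \eqref{eqn-lower}.
\end{proof}

The argument for $m=3$ below is the one Schwenk \cite{Sch} used to show that $K_{10}$ is not an edge-disjoint union of three Petersen graphs.

\begin{proof}[Proof of Theorem~\ref{thm-m>2}]
The first assertion is Lemma~\ref{lem-fisher}, so let $m>2$. By \eqref{eqn-matrix}, each $M_j$ commutes with $M$, and acts as $\la I$ on $\ker M$. Since $\nu>0$, the operator $M$ has a positive eigenvalue. Write any such eigenvalue as $\la(u+u^{-1}-2)$ with $u>1$, and let its eigenspace have dimension~$d$. On this eigenspace, \eqref{eqn-matrix} shows that
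\[
M_j=\la u^{-1}I+\la(u-u^{-1})\Pi_j
\]
for an orthogonal projection $\Pi_j$, and that
\begin{equation}\label{eqn-proj}
\sum_j\Pi_j=\Big(1+\frac{m-2}{u+1}\Big)I .
\end{equation}

If $m=3$, the scalar in \eqref{eqn-proj} lies strictly between $1$ and $\frac32$. Taking traces, two of the projections have total rank less than $d$, and so annihilate a common nonzero vector. The third projection then has an eigenvalue greater than $1$, which is impossible. Hence $m\ge4$.

Taking traces in \eqref{eqn-proj} also shows that $u$ is rational. The numbers $\la u$ and $\la/u$ are algebraic integers, because their product is $\la^2$ and their sum is an eigenvalue of $M+2\la I$. So they are positive integers, and every eigenvalue of $M_j$ is at most $\la^2$. Hence $\la^2\ge\kappa>k(1-\frac1m)\ge\frac34k$. For fixed $\la$ this bounds $k$, then $m$, and then $v$ by~\eqref{eqn-counting}.
\end{proof}

\begin{remark}
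The inequality $m\le k$ also gives information about abelian groups. It excludes $20$ of the $70$ parameter sets with $v\le10^4$ and $m>2$ that were left open in {\rm\cite{JL}}, for example $(784,30,18,12)$, $(2401,65,30,24)$ and $(9801,101,84,72)$.
\end{remark}

\section{Concluding remarks}
\label{sec-conc}

We have shown that the limiting densities of SEDFs with two sets fill the interval $[0,\frac16]$, where previously only the values $0$ and $\frac12$ were known to occur. The proof establishes existence only: it uses random choices, and the groups it requires are extremely large.

Several questions remain. The bound $\frac16$ comes from the method, and we do not know whether every number in $[0,\frac12]$ is a limiting density. The construction depends on representations of degree greater than one, so it does not decide whether the same parameters occur in abelian groups. It also gives no infinite family with a fixed $\la>1$. Finally, Theorem~\ref{thm-m>2} does not settle the conjecture \cite{LLP} that $(243,11,22,20)$ is the only parameter set of a nontrivial abelian SEDF with $m>2$. Is there a nontrivial SEDF with $m>2$ in some nonabelian group? The first open case is $m=4$, which is impossible in abelian groups~\cite{MS}.

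\end{document}
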